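# A min–max theorem for non-Gaussian designs, and robust regression under arbitrary heteroscedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Venkataramanan and Zou found the limiting law of the Huber estimator under single-index heteroscedasticity when $n/p\to\delta>1$, assuming an unproved curvature condition. We remove that condition and prove a much more general theorem. The response may depend on the covariates arbitrarily and needs no moments. The loss may be nonsmooth, as in quantile regression, and the covariates may be dependent. We show that the whole estimator is within $o_P(1)$, in Euclidean norm, of an explicit Gaussian vector. The main tool is an asymptotic form of Gordon's inequality and of the convex Gaussian min–max theorem for non-Gaussian designs. It holds if and only if quadratic forms of the design obey a weak law of large numbers.

## 1. Introduction

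### 1.1 Previous results

Zhou, Venkataramanan and Zou [1] study Huber regression in the model
$$Y=X^\top\beta_0+h(X^\top\gamma_0)\,\varepsilon,\qquad X=\Omega^{1/2}x/\sqrt n, \tag{1}$$
where $x\in\mathbb R^p$ has i.i.d. standardized coordinates. They show that the empirical law of the coordinates of $\Omega^{1/2}(\hat\beta-\beta_0-\nu_*\gamma_0)$ tends to $N(0,\tau_*^2)$. They assume that $h$ is $C^1$ with moment bounds and that $\varepsilon$ is centred with finite variance. Their theorem is also conditional on a restricted secant inequality, (S6), at the iterates of a message passing algorithm. They support (S6) only by a heuristic.

The closest other results are the following.

* **Gaussian designs.** The homoscedastic problem is solved in [2, 3, 4, 5], and single-index models are studied in [6]. Nonsmooth losses are handled through Gordon's inequality and the convex Gaussian min–max theorem (CGMT) [7].
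* **Independent entries.** Han and Shen [8] prove universality for ridge-penalized robust regression with noise independent of the design. They ask whether it holds without the penalty.
* **Dependent coordinates.** Montanari and Saeed [9] assume that projections of $x$ are asymptotically Gaussian. Yaakoubi, Louart, Tiomoko and Liao [10] drop this assumption by extending the CGMT heuristically. Zhang, Louart, Tiomoko and Liao [11] prove formulas of that type for the mean and prediction variance of the estimator. They assume a Poincaré inequality for the joint law of features and labels, a $C^4$ Lipschitz loss with positive second derivative, and a strongly convex or Lasso penalty. Louart [12] proves a CLT for linear functionals, with a smooth strongly convex loss and a quadratic penalty.

None of these covers unpenalized Huber regression in model (1) with a general non-Gaussian design.

### 1.2 Robust regression

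Throughout, $n/p\to\delta\in(0,\infty)$, and $(x_i,y_i)_{i\le n}$ are i.i.d. copies of a pair $(x,y)$ whose law depends on $n$. We whiten so that $\mathbb Exx^\top=I_p$; the vector $x$ need not be centred. The variables $Z\sim N(0,1)$ and $g\sim N(0,I_p)$ are independent of everything else unless a coupling is asserted.

Fix a convex $L$-Lipschitz function $\rho$ with $\rho(0)=0$ and $\rho(s)>0$ for $s\ne0$. Examples are the Huber, absolute and quantile losses. Let
$$\rho_b(s)=\min_v\{\rho(s-v)+v^2/2b\},\qquad \rho_0=\rho,\qquad \psi_b=\rho_b'\quad(b>0).$$
The minimum is attained at $v=b\psi_b(s)$. We use three conditions.

* **(Q)** $q_n:=\sup_{\|A\|_{\rm op}\le1}\frac1p\,\mathbb E|x^\top Ax-\operatorname{tr}A|\to0$.
* **(B)** $\mathbb E|x^\top v|\ge c_0\|v\|$ for all $v$, with $c_0>0$ fixed.
* **(N)** The sequence $y-x^\top\theta^0$ is tight for some deterministic $\theta^0=\theta^0_n$. If $y-x^\top\theta_n$ converges in law along a subsequence, for any deterministic $\theta_n$, then the limit is not identically zero and has no atom at a point where $\rho$ is not differentiable.

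Condition (Q) is the condition that characterizes the Marchenko–Pastur law for all projections of $x$ [13]. Both (Q) and (B) hold in the following cases, and they survive adding an intercept.

* *Independent centred coordinates with uniformly integrable squares.* For (Q), split each coordinate into a bounded centred part and a remainder of variance at most $\eta$. The bounded parts contribute $O_\eta(\sqrt p)$ and the remainders $O(\sqrt\eta\,p)$. Condition (B) follows from the Marcinkiewicz–Zygmund inequality.
* *Bounded Poincaré constant.* Here $\operatorname{Var}(x^\top Ax)=O(p)$ and the marginals have bounded fourth moments.

For the Huber loss, (N) says only that the noise neither blows up nor vanishes.

With $S=y-x^\top\mu-\alpha Z$, consider the following equations for $(\mu,\alpha,b)\in\mathbb R^p\times(0,\infty)^2$:
$$\mathbb E[x\,\psi_b(S)]=0,\qquad \delta b\,\mathbb E\psi_b'(S)=1,\qquad \delta b^2\,\mathbb E\psi_b(S)^2=\alpha^2. \tag{2}$$

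**Theorem 1.** *Let $\delta>1$ and assume (Q), (B) and (N).*

*(a) For all large $n$, (2) has exactly one solution $(\mu_n,\alpha_n,b_n)$. The sequences $\|\mu_n-\theta^0\|$, $\alpha_n^{\pm1}$ and $b_n^{\pm1}$ are bounded.*

*(b) Let $\hat\theta$ minimize $\frac1n\sum_i\rho(y_i-x_i^\top\theta)$ over $\mathbb R^p$, exactly or up to an additive $o_P(1)$. Then $\hat\theta$ can be coupled with $g\sim N(0,I_p)$ so that*
$$\big\|\hat\theta-\mu_n-\alpha_n\,g/\sqrt p\,\big\|\to0\quad\text{in probability.}$$

Part (b) also holds for every *approximate solution*. By this we mean a sequence that obeys the bounds in (a) and satisfies (2) up to $o(1)$, the first equation in Euclidean norm.

For example, suppose that $\rho$ is even and that $y-x^\top\theta^0$ is symmetric given $x$. Uniqueness forces $\mu_n=\theta^0$, so $\alpha_n$ depends only on the marginal law of the noise. In this case heteroscedasticity of any form has no first-order effect.

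**Corollary 2.** *Consider model (1), with any positive definite $\Omega$ and any loss $\rho$ as above. Assume that:*

* *the coordinates of $x$ are independent and centred, with uniformly integrable squares;*
* *the empirical law of the rows of $\Omega^{1/2}(\beta_0,\gamma_0)$ tends in $W_2$ to that of $(\bar\beta_0,\bar\gamma_0)$, where $\mathbb E\bar\gamma_0^2>0$;*
* *$h>0$ is continuous almost everywhere;*
* *$\varepsilon$ is independent of $x$ and has a fixed nondegenerate law, which is atomless if $\rho$ is not differentiable.*

*Let $\Gamma\sim N(0,\mathbb E\bar\gamma_0^2/\delta)$ be independent of $(\varepsilon,Z)$, and put $\bar S=h(\Gamma)\varepsilon-\nu\Gamma-\tau Z/\sqrt\delta$. Then*
$$\mathbb E[\Gamma\psi_b(\bar S)]=0,\qquad\delta b\,\mathbb E\psi_b'(\bar S)=1,\qquad\delta^2b^2\,\mathbb E\psi_b(\bar S)^2=\tau^2 \tag{3}$$
*has a unique solution $(\nu_*,\tau_*,b_*)\in\mathbb R\times(0,\infty)^2$. Every minimizer $\hat\beta$ can be coupled with $g$ so that*
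$$p^{-1/2}\big\|\Omega^{1/2}(\hat\beta-\beta_0-\nu_*\gamma_0)-\tau_*g\big\|\to0\quad\text{in probability.}$$
*The empirical law of the rows of $\Omega^{1/2}(\hat\beta-\beta_0-\nu_*\gamma_0,\ \beta_0,\ \gamma_0)$ tends in $W_2$ to that of $(\tau_*Z,\bar\beta_0,\bar\gamma_0)$ in probability. This convergence is almost sure if, as in [1], $\limsup\|(x_1,\dots,x_n)\|_{\rm op}/\sqrt n\le C$ almost surely.*

Under the smoothness assumptions of [1], Gaussian integration by parts turns the first equation of (3) into their equation $\nu=\delta b\,\mathbb E[\psi_b'(\bar S)h'(\Gamma)\varepsilon]$. Their theorem therefore holds without (S6), for every finite Huber threshold and every fixed law of the entries.

We do not treat least squares, where (S6) is just a bound on the least singular value of the design. We also give no rates of convergence and no limit law for a single fixed coordinate.

### 1.3 The min–max theorem

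Now let $y$ take values in any measurable space. Let $\ell(y,s)$ be convex and $L$-Lipschitz in $s$, normalized by $\ell(y,0)=0$, and let $\ell_b$ be its Moreau envelope in $s$, defined like $\rho_b$. Put
$$\mathcal L_n(\theta)=\frac1n\sum_i\ell(y_i,x_i^\top\theta),\qquad M_b(\theta)=\mathbb E\ell_b(y,x^\top\theta),\qquad N_\sigma(\theta)=\inf_{b\ge0}\Big\{M_b(\theta)+\frac{\sigma^2b}2\Big\}.$$
Let $B_R$ be the closed Euclidean ball of fixed radius $R$. For a deterministic, proper, lower semicontinuous $F:B_R\to(-\infty,\infty]$, define
$$\mathcal P(F)=\min_{B_R}\{\mathcal L_n+F\},\qquad \mathcal D(F)=\sup_{\sigma\ge0}\ \mathbb E\min_{\theta\in B_R}\Big\{N_\sigma(\theta)-\frac{\sigma g^\top\theta}{\sqrt n}+F(\theta)\Big\}.$$
Both $\ell$ and $F$ may depend on $n$ arbitrarily, with $L$ fixed.

**Theorem 3.** *Under (Q), the following hold.*

*(a) For every $F$, convex or not, $\mathbb E(\mathcal D(F)-\mathcal P(F))_+\to0$.*

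*(b) For convex $F$, $\mathbb E|\mathcal P(F)-\mathcal D(F)|\to0$.*

*(c) Suppose that $F$ is uniformly strongly convex and that $\sigma_n\in[0,L]$ attains the supremum up to $o(1)$. Then the minimizers of the two problems can be coupled so that their distance tends to $0$ in probability.*

*Conversely, if (b) holds for all labels, losses and convex $F$, then (Q) holds.*

**Method and credit.** The main new step is Lemma 4. It is a form of the Sudakov and Diaconis–Freedman theorem on typical projections that holds jointly with all other projections at once. Its proof uses an entropy bound in the spirit of the dual Sudakov inequality, together with Eldan's idea of bounding the Gaussian width of a set of gradients [14].

The lemma gives a cavity formula that needs neither smoothness nor convexity of the objective. We then trade observations for a Gaussian field, as in Guerra's interpolation and in [11], choosing the path adaptively as in [15]. The variational problem in Section 4 adapts that of Bellec and Koriyama [5].

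## 2. A uniform central limit theorem

Write $\xi=g/\sqrt p$, and let $\mathbb E_0$ integrate over $(x,y,Z)$ only. In Sections 2 and 3 we regard $x$ as part of the label $y$. Since $\mathbb Exx^\top=I$, Bessel's inequality gives
$$\|\mathbb E[wx]\|\le\|w\|_{L^2}\quad\text{for every complex random variable }w. \tag{4}$$
For $\theta\in\mathbb R^p$ we write $a=\xi^\top\theta$ and $\theta^\perp=\theta-a\xi$.

**Lemma 4.** *Assume (Q) and fix $R$. Uniformly over measurable $f(y;s,z)$ that are $1$-Lipschitz in $(s,z)$ with $|f(y;0,0)|\le1$,*
$$\mathbb E\sup_{\theta\in B_R,\ |c|\le R}\Big|\mathbb E_0f(y;\,x^\top\theta+c,\,x^\top\xi)-\mathbb E_0f(y;\,x^\top\theta^\perp+aZ+c,\,Z)\Big|\to0 .$$

**Proof.** *Step 1: a width bound.* Let $w=w(y)$ be complex with $|w|\le1$, and set
$$\chi(v)=\mathbb E[we^{ix^\top v}],\qquad U(v)=\nabla\chi(v)+v\chi(v)=\mathbb E[w(ix+v)e^{ix^\top v}].$$
By (4), $\|\nabla\chi\|\le1$ and $\|U(v)\|\le1+\|v\|$. We claim that for each $r$, uniformly in $w$,
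$$\mathbb E\sup_{v\in B_r}|\xi^\top U(v)|\to0. \tag{5}$$

The Jacobian of $U$ at $v$ is $H+v\nabla\chi(v)^\top$, where $H=\mathbb E[we^{ix^\top v}(I-xx^\top)]$. We have $\|H\|_{\rm op}\le2$. Applying (Q) to the real and imaginary parts of $H$ gives
$$\|H\|_F^2=\mathbb E\big[we^{ix^\top v}(\operatorname{tr}\bar H-x^\top\bar Hx)\big]\le4pq_n .$$
Fix $K>0$. For $v\in B_r$, the Gaussian Poincaré inequality gives
$$\mathbb E\|U(v+K\xi)-\mathbb EU(v+K\xi)\|^2\le\frac{K^2}p\,(8pq_n+2r^2+2K^2)\to0 .$$
Integrating out $\xi$,
$$\mathbb EU(v+K\xi)=\mathbb E\Big[w\,(ix+v+iK^2x/p)\,e^{ix^\top v}e^{-K^2\|x\|^2/2p}\Big].$$
By (Q), $e^{-K^2\|x\|^2/2p}\to e^{-K^2/2}$ in $L^2$. By (4), this mean is therefore $e^{-K^2/2}U(v)+o(1)$ in norm. Hence
$$\sup_{v\in B_r}\mathbb E\big\|e^{K^2/2}U(v+K\xi)-U(v)\big\|^2\to0. \tag{6}$$

Let $U(v_1),\dots,U(v_m)$ be a maximal $\eta$-separated subset of $U(B_r)$, and let $J$ be uniform on $\{1,\dots,m\}$. By (6), for large $n$ the index $J$ can be decoded from $v_J+K\xi$ with error probability at most $1/2$. Comparison with $N(0,K^2I/p)$ shows that the mutual information between $J$ and $v_J+K\xi$ is at most $pr^2/2K^2$. Fano's inequality now gives $\log m\le pr^2/K^2+2\log2$.

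The left side of (5) is at most $\eta+C(1+r)\sqrt{\log(2m)/p}$. Its limit superior is thus at most $\eta+C(1+r)r/K$. Letting $K\to\infty$ and $\eta\to0$ proves (5).

*Step 2: exponentials.* We have
$$\frac d{dt}\Big[e^{\|v+t\xi\|^2/2}\chi(v+t\xi)\Big]=e^{\|v+t\xi\|^2/2}\,\xi^\top U(v+t\xi).$$
Fix $\omega,\omega'\in\mathbb R$. Take $v=\omega\theta^\perp$ and integrate from $0$ to $t=\omega a+\omega'$. Since $\|\xi\|\to1$, we have $\|v+t\xi\|^2=\|v\|^2+t^2+o_P(1)$ uniformly in $\theta\in B_R$. By (5),
$$\chi(\omega\theta+\omega'\xi)=\chi(\omega\theta^\perp)\,e^{-(\omega a+\omega')^2/2}+o_P(1),$$
again uniformly. Both main terms are bounded, so this proves the lemma for $f=w(y)e^{i(\omega s+\omega'z)}$.

*Step 3: general $f$.* All arguments of $f$ have $\mathbb E_0$-second moments $O(1+\|\xi\|^4)$. Clipping $f$ at a large level therefore causes a small error, and after rescaling we may assume $|f|\le1$.

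Restrict $f$ to $[-T,T]^2$, extend it by reflection to a periodic function, and take a Fejér mean $\tilde f$. We can arrange that $|\tilde f|\le1$ everywhere and $|\tilde f-f|\le1/T$ on the square, using a finite set of frequencies that depends only on $T$. The coefficients are functions of $y$ bounded by $1$, so Step 2 applies to $\tilde f$. Replacing $f$ by $\tilde f$ costs $O(1/T)$ by Chebyshev's inequality. ∎

## 3. Proof of Theorem 3

### 3.1 Preliminaries

Let $\ell^*$ be the convex conjugate of $\ell$ in $s$. Then
$$\ell_b(y,s)=\max_{|u|\le L}\{us-\ell^*(y,u)-bu^2/2\}. \tag{7}$$
Thus $\ell_b$ is jointly convex in $(s,b)$, $L$-Lipschitz in $s$, and nonincreasing and $L^2/2$-Lipschitz in $b$. For $b>0$ it is $C^1$, its $s$-derivative $\ell_b'$ is $1/b$-Lipschitz, and $\partial_b\ell_b=-(\ell_b')^2/2$.

It follows that $N_\sigma$ is either identically $-\infty$ or convex and $L$-Lipschitz. It is concave and nondecreasing in $\sigma^2$, and it equals $M_0$ for $\sigma\ge L$. The function $\sigma\mapsto\mathbb E\min\{M_0-\sigma g^\top\theta/\sqrt n+F\}$ is concave and even, so the supremum in $\mathcal D$ may be restricted to $[0,L]$.

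*Truncation.* We may assume that
$$\ell(y,\cdot)=0\quad\text{whenever }\|x\|^2>2p. \tag{8}$$
Indeed, this event has probability at most $q_n$, and $\mathbb E[\|x\|^2;\|x\|^2>2p]\le2pq_n$. By symmetrization and contraction, setting $\ell$ to zero there changes $\mathcal L_n$ by at most $LR\sqrt{q_n}+4LR\sqrt{2pq_n/n}$, in expected supremum norm on $B_R$.

The truncation changes $M_b$ by at most $LR\sqrt{q_n}+L^2q_nb/2$. The last term is absorbed by replacing $\sigma^2$ with $\sigma^2+L^2q_n$, so $\mathcal D$ changes by $O(\sqrt{q_n})$. We assume (8) until the end of Section 3.3, and write $\ell^{(i)}(\theta)=\ell(y_i,x_i^\top\theta)$.

**Lemma 5.** *Let $Y=\frac1n\min_{B_R}\{\sum_{i\le k}\ell^{(i)}(\theta)+G(\theta)-tg^\top\theta\}$. Then $\operatorname{Var}Y\to0$, uniformly over $k\le n$, $|t|\le C\sqrt n$, and deterministic proper lower semicontinuous $G$.*

**Proof.** Let $\bar X$ have rows $\bar x_i=x_i\mathbf 1\{\|x_i\|^2\le2p\}$, and let $\vartheta$ be the minimizer. Replacing observation $i$ by an independent copy raises $nY$ by at most $L(|\bar x_i^\top\vartheta|+|\bar x_i'^\top\vartheta|)$. Also, $Y$ is $R|t|/n$-Lipschitz in $g$. The Efron–Stein and Poincaré inequalities give
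$$\operatorname{Var}Y\le R^2t^2/n^2+2L^2R^2\big(n+\mathbb E\|\bar X\|_{\rm op}^2\big)/n^2 .$$
Finally, $\mathbb E\|\bar X\|_{\rm op}^4\le\sum_{i,j}\mathbb E(\bar x_i^\top\bar x_j)^2\le4np^2+n^2p$, so $\mathbb E\|\bar X\|^2_{\rm op}=O(n^{3/2})$. ∎

### 3.2 Adding one observation

**Lemma 6.** *Fix $\lambda>0$, let $t\ge\lambda\sqrt n$, and let $G$ be as in Lemma 5. Let $\vartheta$ minimize $G(\theta)-tg^\top\theta$ over $B_R$, and put $\hat b=g^\top\vartheta/t$. Then $\mathbb E\hat b_-\le R/t$ and, uniformly in $G$ and $t$,*
$$\mathbb E\min_{B_R}\{G(\theta)-tg^\top\theta+\ell(y,x^\top\theta)\}-\mathbb E\min_{B_R}\{G(\theta)-tg^\top\theta\}\ \ge\ \mathbb EM_{\hat b_+}(\vartheta)-o(1).$$
*If $G$ is convex, equality holds up to $o(1)$.*

**Proof.** Let $\Lambda(\zeta)=\min_{B_R}\{G(\theta)-\zeta^\top\theta\}$, and choose a Borel minimizer $\vartheta(\zeta)$, so that $\vartheta=\vartheta(tg)$. The function $\Lambda$ is concave with supergradient $-\vartheta(\zeta)$. Monotonicity gives $g^\top\vartheta\ge g^\top\vartheta(0)$, and so $\mathbb E\hat b_-\le R/t$.

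*Step 1: duality.* The function $W(u)=x^\top\vartheta(tg-ux)$ is nonincreasing, and $\Lambda(tg-ux)-\Lambda(tg)=\int_0^uW$. By weak duality, adding $\ell$ raises the minimum by at least
$$J(W):=\sup_u\Big\{\int_0^uW-\ell^*(y,u)\Big\}.$$
For convex $G$, Fenchel's theorem gives equality.

*Step 2: $J$ is an integral functional.* Fix $y$, and let $u_0$ be the right derivative of $\ell$ at $0$. Then $\ell^*$ attains its minimum value $0$ at $u_0$. Extend its derivative $\ell^{*\prime}$ by $-\infty$ to the left of its domain and by $+\infty$ to the right. For every bounded nonincreasing $W$, the function $W-\ell^{*\prime}$ is nonincreasing, so
$$J(W)=\int_0^{u_0}W+\int_{u_0}^L(W-\ell^{*\prime})_++\int_{-L}^{u_0}(\ell^{*\prime}-W)_+\ =:\ \int_{-L}^Lk_u(y,W(u))\,du .$$
The kernel $k_u(y,s)$ is $2$-Lipschitz in $s$ and vanishes at $s=0$. By (8), it vanishes identically when $\|x\|^2>2p$. Taking $W(u)=s-bu$ and using (7), we get
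$$\ell_b(y,s)=\int_{-L}^Lk_u(y,s-bu)\,du\qquad(b\ge0).$$
Since $\mathbb E\hat b_-\to0$, it remains to prove that, uniformly in $|u|\le L$,
$$\mathbb Ek_u(y,W(u))=\mathbb Ek_u(y,x^\top\vartheta-u\hat b)+o(1). \tag{9}$$

*Step 3: proof of (9).* Put $m=u\sqrt p/t$, which is bounded. Shifting $g$, conditionally on $(x,y)$, gives
$$\mathbb Ek_u(y,W(u))=\mathbb E\Big[k_u(y,x^\top\vartheta)\,e^{-mx^\top\xi-m^2\|x\|^2/2p}\Big].$$
The first factor is bounded in $L^2$ and is supported on $\|x\|^2\le2p$. On that event $x^\top\xi$ is conditionally Gaussian with variance at most $2$, so the second factor has bounded moments of every order. We may therefore replace $\|x\|^2/p$ by $1$.

Clip both factors at a large constant, apply Lemma 4, and remove the clipping. The clipping errors are uniformly small, because the products are bounded in $L^{3/2}$ on both sides. Lemma 4 is uniform in $\theta$, so the dependence of $\vartheta$ on $g$ is harmless. With $a=\xi^\top\vartheta$, we obtain
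$$\begin{aligned}\mathbb Ek_u(y,W(u))&=\mathbb E\big[k_u(y,x^\top\vartheta^\perp+aZ)\,e^{-mZ-m^2/2}\big]+o(1)\\&=\mathbb Ek_u(y,x^\top\vartheta^\perp+aZ-am)+o(1).\end{aligned}$$
Apply Lemma 4 again, with $c=-am$, which is bounded outside the negligible event $\|\xi\|>2$. Since $am=u\hat b$, this gives (9). ∎

### 3.3 Interpolation: parts (a) and (b)

By Lemma 5 it suffices to compare $\mathbb E\mathcal P(F)$ with $\mathcal D(F)$. Fix $\lambda\in(0,1)$, and take numbers $\sigma_1,\dots,\sigma_n\in[0,L+1]$ such that each $N_{\sigma_k}$ is finite. Define
$$t_k^2=\lambda^2n+\sum_{i>k}\sigma_i^2,\qquad I_k=\mathbb E\min_{B_R}\Big\{\sum_{i\le k}\ell^{(i)}+\sum_{i>k}N_{\sigma_i}+nF-t_kg^\top\theta\Big\}.$$
Then $I_n/n=\mathbb E\mathcal P(F)+O(\lambda)$.

Let $I_k^-$ be $I_k$ with the term $\ell^{(k)}$ deleted. Let $\vartheta$ be the corresponding minimizer, and put $\hat b=g^\top\vartheta/t_k$. These objects do not depend on $\sigma_1,\dots,\sigma_k$. Lemma 6, applied conditionally on the first $k-1$ observations, gives
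$$I_k-I_k^-\ge\mathbb EM_{\hat b_+}(\vartheta)-o(1). \tag{10}$$
Next, use $\vartheta$ as a trial point in $I_{k-1}$. Since $(t_{k-1}-t_k)t_k=\sigma_k^2/2+O(1/n)$, we get
$$I_{k-1}-I_k^-\le\mathbb E\big[N_{\sigma_k}(\vartheta)-\sigma_k^2\hat b_+/2\big]+o(1). \tag{11}$$
Therefore, uniformly in $k$ and in the $\sigma_i$,
$$I_k-I_{k-1}\ge d_k-o(1),\qquad d_k:=\mathbb E\big[M_{\hat b_+}(\vartheta)+\sigma_k^2\hat b_+/2-N_{\sigma_k}(\vartheta)\big]\ge0. \tag{12}$$

**Part (a).** Take all $\sigma_k$ equal to some $\sigma\in[0,L]$ for which $N_\sigma$ is finite. Then $I_0/n$ is within $O(\lambda)$ of the $\sigma$-term of $\mathcal D(F)$. Summing (12) gives $\mathbb E\mathcal P(F)\ge\mathcal D(F)-O(\lambda)-o(1)$. Let $\lambda\to0$.

**Part (b).** Add $\lambda\|\theta\|^2/2$ to $F$, which changes $\mathcal P$ and $\mathcal D$ by $O(\lambda)$. If $H$ is $\kappa$-strongly convex with minimizer $\vartheta$, and $\phi$ is $K$-Lipschitz, then
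$$0\le\min H+\phi(\vartheta)-\min(H+\phi)\le K^2/2\kappa. \tag{13}$$
The objective of $I_k^-$ is $\lambda n$-strongly convex. That of $I_{k-1}$ differs from it by a function with Lipschitz constant $O_\lambda(1+\|\xi\|)$. By (13), the bound (11) is now an equality up to $o(1)$. So is (10), by convexity. Hence $I_k-I_{k-1}=d_k+o(1)$.

We next show that $\operatorname{Var}\phi(\vartheta)\to0$, uniformly, when $\phi$ is deterministic with bounded Lipschitz constant, and also when $\phi(\theta)=g^\top\theta/\sqrt n$. Let $nY_s$ be the minimum of the objective of $I_k^-$ plus $sn\phi$. By (13),
$$|\phi(\vartheta)-(Y_s-Y_0)/s|\le s\operatorname{Lip}(\phi)^2/2\lambda .$$
Apply Lemma 5 to $Y_s$ and $Y_0$, and then let $s\to0$. In particular, $\operatorname{Var}\hat b\to0$.

Fix $\eta\in(0,1)$. We choose $\sigma_n,\sigma_{n-1},\dots,\sigma_1$ in this order. At step $k$ the law of $(\vartheta,\hat b)$ is already determined, and we set
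$$b=\mathbb E\hat b_++\eta,\qquad \varsigma(\theta)^2=\mathbb E_0\,\ell_b'(y,x^\top\theta)^2,\qquad\sigma_k^2=\mathbb E\varsigma(\vartheta)^2+\eta .$$
Here $\eta\le b\le C_\lambda$, and $\varsigma^2$ is $2L/\eta$-Lipschitz. Since $\partial_bM_b(\theta)=-\varsigma(\theta)^2/2$, convexity in $b$ gives
$$N_{\varsigma(\theta)}(\theta)=M_b(\theta)+\varsigma(\theta)^2b/2 .$$
Some $\theta$ has $\varsigma(\theta)\le\sigma_k$, so $N_{\sigma_k}$ is finite.

With probability $1-o(1)$ we have $0\le\sigma_k^2-\varsigma(\vartheta)^2\le2\eta$. On this event,
$$M_b(\vartheta)+\sigma_k^2b/2-N_{\sigma_k}(\vartheta)\le\eta b .$$
The left side is $2L$-Lipschitz in $\vartheta\in B_R$, so its expectation is at most $\eta b+o(1)$. As $\mathbb E|\hat b_+-b|\le\eta+o(1)$, we conclude that $d_k\le C_\lambda\eta+o(1)$.

Finally, concavity and monotonicity in $\sigma^2$ give $\frac1n\sum_iN_{\sigma_i}\le N_{t_0/\sqrt n}$, so $I_0/n\le\mathcal D(F)$. Hence
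$$\mathbb E\mathcal P(F)\le\mathcal D(F)+O(\lambda)+C_\lambda\eta+o(1).$$
Letting $\eta\to0$ and then $\lambda\to0$ proves (b).

### 3.4 Part (c) and the converse

**Lemma 7.** *Let $\theta^*$ be an $O(n^{-1/2})$-Lipschitz function of $g$. Suppose that $\operatorname{dist}(\hat\theta,A_n)\to0$ in probability for every sequence of deterministic closed sets with $\mathbb P(\theta^*\in A_n)\to1$. Then there is a coupling under which $\|\hat\theta-\theta^*\|\to0$ in probability.*

**Proof.** By Kantorovich–Rubinstein duality, it suffices to show that $\mathbb Ef_n(\hat\theta)-\mathbb Ef_n(\theta^*)\to0$ whenever $f_n$ is $1$-Lipschitz for the metric $\min(1,\|\theta-\theta'\|)$. This follows by taking $A_n=\{|f_n-\mathbb Ef_n(\theta^*)|\le n^{-1/4}\}$. The Poincaré inequality shows that $\mathbb P(\theta^*\in A_n)\to1$. ∎

Write $\iota_{\mathcal T}$ for the function equal to $0$ on a set $\mathcal T$ and to $+\infty$ elsewhere.

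**Part (c).** Let $F$ be $\kappa$-strongly convex. The minimizer $\theta^*$ of the $\sigma_n$-term of $\mathcal D(F)$ is $L/(\kappa\sqrt n)$-Lipschitz in $g$. Take $A_n$ as in Lemma 7, and put $\mathcal T=\{\theta\in B_R:\operatorname{dist}(\theta,A_n)\ge\eta\}$. We may assume that $F+\iota_{\mathcal T}$ is proper. Strong convexity gives
$$\mathcal D(F+\iota_{\mathcal T})\ge\mathcal D(F)+\kappa\eta^2/2-o(1).$$
By (a) and (b), the minimizer of $\mathcal L_n+F$ avoids $\mathcal T$ with probability tending to one. Now apply Lemma 7.

**Converse.** It suffices to verify (Q) along any sequence of matrices $0\preceq A\preceq I$. Let $w=\mathbf 1\{x^\top Ax<\operatorname{tr}A\}$, and let $y$ be $w$ times an independent random sign. Take $\ell(y,s)=ys$, $R=1$ and $F=\iota_{A^{1/2}B_1}$.

Then $M_b=-b\,\mathbb Ew/2$. So $N_\sigma=0$ if $\sigma^2\ge\mathbb Ew$, and $N_\sigma=-\infty$ otherwise. Consequently
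$$n\mathcal D(F)^2=\mathbb Ew\,\big(\mathbb E\|A^{1/2}g\|\big)^2\ge\mathbb Ew\,(\operatorname{tr}A-1).$$
On the other hand, $\mathcal P(F)=-\|\frac1n\sum_i y_iA^{1/2}x_i\|$, so $n(\mathbb E\mathcal P(F))^2\le\mathbb E[w\,x^\top Ax]$. Thus (b) implies $\mathbb E(\operatorname{tr}A-x^\top Ax)_+=o(n)$. Since $x^\top Ax$ has mean $\operatorname{tr}A$, this is (Q). ∎

## 4. The equations: proof of Theorem 1(a)

Translate so that $\theta^0=0$; then $y$ is tight. This section uses only (B), (N) and the number $\delta>1$. It uses neither (Q) nor any relation between $n$ and $p$.

### 4.1 Existence and bounds

Write $S_{v,a}=y-x^\top v-aZ$. For $a\ge0$, define
$$\Phi(v,a)=\inf\big\{\mathbb E[\rho(S_{v,a}-V)-\rho(y)]:\ V=V(x,y,Z),\ \mathbb EV^2\le a^2/\delta\big\}.$$
Substituting $V=aV_1$ shows that $\Phi$ is $L$-Lipschitz in $v$ and $2L$-Lipschitz in $a$. Also $\Phi(0,0)=0$.

*Coercivity.* Let $w=x^\top v+aZ+V$ with $V$ feasible, and let $Z_T$ be $Z$ clipped at $\pm T$. Then
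$$T\,\mathbb E|w|\ge\mathbb E[wZ_T]\ge a\,\big(\mathbb E[ZZ_T]-\delta^{-1/2}\big),$$
and the bracket is positive for large $T$. By (B) we also have $\mathbb E|w|\ge c_0\|v\|-2a$. Hence $\mathbb E|w|\ge c_1(\|v\|+a)$ for some $c_1>0$, while $\|w\|_{L^2}\le\|v\|+2a$.

There is $c_2>0$ with $\rho(s)\ge c_2(|s|-1)$. Splitting according to whether $|y|\le K$ gives
$$\mathbb E[\rho(y-w)-\rho(y)]\ge c_2\mathbb E|w|-(c_2+L)\|w\|_{L^2}\,\mathbb P(|y|>K)^{1/2}-C_K .$$
For large $K$ this yields $\Phi(v,a)\ge c_3(\|v\|+a)-C$ with $c_3>0$, uniformly in $n$. So $\Phi$ has a minimizer $(\mu,\alpha)$, and it is bounded in $n$.

*The scale $\alpha$ is bounded below.* Otherwise, pass to a subsequence along which $\alpha\to0$ and $r_n=y-x^\top\mu$ converges in law to some $r$. For fixed $a>0$ we have $\Phi(\mu,a)\ge\Phi(\mu,\alpha)\ge\Phi(\mu,0)-2L\alpha$. Take $V=a\delta^{-1/2}\tanh r_n$ and let $n\to\infty$. This gives
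$$\mathbb E\big[\rho(r-aZ-a\delta^{-1/2}\tanh r)-\rho(r)\big]\ge0 .$$
By (N), $\rho$ is almost surely differentiable at $r$. Dividing by $a$ and letting $a\to0$ gives $\mathbb E[\rho'(r)\tanh r]\le0$. This forces $r=0$ almost surely, contrary to (N).

*The minimizer solves (2).* Let $a>0$. As $b$ runs over $(0,\infty)$, the quantity $b|\psi_b(s)|$ increases continuously from $0$ to $|s|$. Between any two values of $b$ the increase is strict for large $s$, because $\psi_b(s)\to\rho'(+\infty)>0$. The variable $S_{v,a}$ has full support, and $\mathbb ES_{v,a}^2\ge a^2>a^2/\delta$. So exactly one $b$ satisfies
$$b^2\,\mathbb E\psi_b(S_{v,a})^2=a^2/\delta, \tag{14}$$
and it depends continuously on $(v,a)$. We claim that
$$\Phi(v,a)=\max_{b>0}\Big\{\mathbb E[\rho_b(S_{v,a})-\rho(y)]-\frac{a^2}{2\delta b}\Big\}. \tag{15}$$
The inequality $\ge$ follows from the definition of $\rho_b$. Equality holds at the root of (14), with $V=b\psi_b(S_{v,a})$.

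The function in braces is $C^1$, and its $b$-derivative vanishes only at that root. By Danskin's theorem, $\Phi$ is differentiable for $a>0$. Setting its gradient to zero at $(\mu,\alpha)$ gives
$$\mathbb E[x\psi_b(S)]=0,\qquad-\mathbb E[Z\psi_b(S)]=\alpha/\delta b .$$
Since $-\mathbb E[Z\psi_b(S)]=\alpha\,\mathbb E\psi_b'(S)$, these equations and (14) are exactly (2).

*Bounds on $b$.* Equation (14) gives $b\ge\alpha/(L\sqrt\delta)$. Suppose that $b\to\infty$ along a subsequence. We may also assume that $\alpha\to\alpha_\infty>0$ and $r_n\to r$ in law. Then $b\psi_b(S)-S\to0$ in probability, and Fatou's lemma gives
$$\alpha_\infty^2/\delta\ge\mathbb E(r-\alpha_\infty Z)^2\ge\alpha_\infty^2 .$$
This is impossible because $\delta>1$.

### 4.2 Separation and uniqueness

Let $(\mu,\alpha,b)$ be any approximate solution. Put $\Psi=\psi_b(S)$ and $\sigma^2=\mathbb E\Psi^2$. Then $\sigma$ is bounded below, and
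$$b\sigma=\alpha/\sqrt\delta+o(1),\qquad\mathbb E[Z\Psi]=-\sigma/\sqrt\delta+o(1),\qquad\|\mathbb E[x\Psi]\|=o(1). \tag{16}$$
For $v\in\mathbb R^p$, $a\in\mathbb R$ and $c\ge0$, define
$$D(v,a,c)=\mathbb E[\rho_c(S_{v,a})-\rho(y)]+\frac{\sigma^2c}2-\frac{\sigma a}{\sqrt\delta},\qquad D^*=D(\mu,\alpha,b).$$

**Lemma 8.** *Along any subsequence, if $(v,a,c)$ is bounded and $D(v,a,c)\le D^*+o(1)$, then $\|v-\mu\|+|a-\alpha|\to0$.*

**Proof.** Write $S'=S_{v,a}$. By joint convexity of $(s,c)\mapsto\rho_c(s)$,
$$\Delta:=\rho_c(S')-\rho_b(S)-\Psi(S'-S)+(c-b)\Psi^2/2\ \ge0 .$$
By (16), $\mathbb E\Delta=D(v,a,c)-D^*+o(1)$, so $\mathbb E\Delta\to0$.

We have $\Psi S-b\Psi^2/2-\rho_b(S)=\rho^*(\Psi)\ge0$ and $|\Psi|\le|S|/b$. If $B$ is an upper bound for $c$, it follows that
$$\Delta\ge\rho_B(S')-|S|\,|S'|/b. \tag{17}$$
Put $t=a/\alpha$. Then $S'=tS+W$, where
$$W=(1-t)y-x^\top(v-t\mu)$$
does not involve $Z$.

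We claim that $W\to0$ in probability. If not, tightness gives $\eta,K>0$ such that, along a subsequence, the event $\{\eta\le|W|\le K,\ |y-x^\top\mu|\le K\}$ has probability at least $\eta$. Fix a small $\kappa>0$. Given $(x,y)$ in this event, the probability that $|S|\le\kappa$ is bounded below, because $\alpha^{\pm1}$ is bounded. When both events occur, (17) gives
$$\Delta\ge\min\{\rho_B(\eta/2),\rho_B(-\eta/2)\}-\kappa(K+1)/b .$$
For small $\kappa$ the right side is bounded below by a positive constant. This contradicts $\mathbb E\Delta\to0$.

If $t$ stayed away from $1$ along a subsequence, then $W/(1-t)\to0$ would contradict (N). So $t\to1$, and hence $x^\top(v-\mu)\to0$ in probability. This variable is bounded in $L^2$, so it tends to zero in $L^1$. Now (B) gives $\|v-\mu\|\to0$. ∎

We will also use the following inequality. It holds for $V\in L^2$, any $S'=S_{v,a}$ and any $s\ge0$:
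$$\inf_{c\ge0}\Big\{\mathbb E[\rho_c(S')-\rho(y)]+\frac{s^2c}2\Big\}\le\mathbb E[\rho(S'-V)-\rho(y)]+s\|V\|_{L^2}. \tag{18}$$
To see it, take $c=\|V\|_{L^2}/s$, or let $c\to\infty$ if $s=0$.

*Uniqueness.* Fix a large $n$. By (N), $y$ is not almost surely a linear function of $x$. Let $(\mu,\alpha,b)$ be any solution of (2), and let $(v,a)$ be the minimizer of $\Phi$ found above, with optimal $V$. The choice $c=\|V\|_{L^2}/\sigma$ in (18), together with (15), gives
$$D(v,a,c)\le\Phi(v,a)\le\Phi(\mu,\alpha)=D^* .$$
So $\Delta=0$ almost surely. The proof of Lemma 8, at this fixed $n$, now gives $W=0$, then $t=1$, and then $v=\mu$. Finally, (14) determines $b$. This proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

Keep the notation of Section 4.2, and put $\theta^*=\mu+\alpha\xi$. Choose $R$ with $\|\mu\|+2\alpha\le R-1$ for all $n$. We apply Theorem 3 with $\ell(y,s)=\rho(y-s)-\rho(y)$, and write
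$$\mathcal A_s(\theta)=N_s(\theta)-s\,g^\top\theta/\sqrt n .$$

*Upper bound.* At $\theta=\theta^*$ we have $a=\alpha+o_P(1)$ and $\|\theta^\perp-\mu\|=o_P(1)$. Put $V=b\psi_b(y-x^\top\theta^*)$, and compute its norm under $\mathbb E_0$. Lemma 4 and (16) give
$$\|V\|_{L^2}=b\sigma+o_P(1)=g^\top\theta^*/\sqrt n+o_P(1)$$
and
$$\mathbb E_0[\rho(y-x^\top\theta^*-V)-\rho(y)]=M_b(\theta^*)-\|V\|_{L^2}^2/2b=D^*+o_P(1).$$
By (18), $\mathcal A_s(\theta^*)\le D^*+o_P(1)$ uniformly in $s\in[0,L]$. We also always have $\min_{B_R}\mathcal A_s\le\mathcal A_s(0)\le0$. Therefore
$$\mathcal D(0)\le D^*+o(1). \tag{19}$$

*Lower bound.* For $\theta\in B_R$,
$$0\le M_0(\theta)-M_c(\theta)\le\mathbb E\min\big(L|y-x^\top\theta|,\ L^2c/2\big).$$
By tightness, the right side is $o(c)$ as $c\to\infty$, uniformly in $n$ and $\theta$. So the infimum defining $N_\sigma$ is attained in a fixed interval $[0,B]$. In particular, $\mathcal A_\sigma\ge-C(1+\|\xi\|)$ on $B_R$. Applying Lemma 4 on a finite net of $[0,B]$ gives
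$$\sup_{\theta\in B_R}\Big|\mathcal A_\sigma(\theta)-\min_{c\in[0,B]}D(\theta^\perp,a,c)\Big|=o_P(1).$$

Let $A_n$ be closed sets with $\mathbb P(\theta^*\in A_n)\to1$. We may replace $A_n$ by $A_n\cap B_{R-1}$. Fix $\eta\in(0,1)$, and put
$$\mathcal T=\{\theta\in B_R:\operatorname{dist}(\theta,A_n)\ge\eta\}.$$
With probability tending to one, $\theta^*\in A_n$ and $\|\xi\|\le2$. Every $\theta\in\mathcal T$ then satisfies $\|\theta^\perp-\mu\|+|a-\alpha|\ge\eta/2$. By Lemma 8 there is $\kappa>0$ such that
$$\mathcal D(\iota_{\mathcal T})\ge\mathbb E\min_{\mathcal T}\mathcal A_\sigma\ge D^*+2\kappa-o(1). \tag{20}$$

*Conclusion.* Combine (20) with Theorem 3(a), and (19) with Theorem 3(b). With probability tending to one,
$$\min_{\mathcal T}\mathcal L_n\ge\min_{B_R}\mathcal L_n+\kappa. \tag{21}$$
The set $\mathcal T$ contains the boundary of $B_R$. The convex set $\{\theta\in\mathbb R^p:\mathcal L_n(\theta)<\min_{B_R}\mathcal L_n+\kappa\}$ meets $B_R$ and misses $\mathcal T$, so it lies in $B_R\setminus\mathcal T$. It contains $\hat\theta$ with probability tending to one.

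Hence $\operatorname{dist}(\hat\theta,A_n)\to0$ in probability, and Lemma 7 completes the proof. ∎

## 6. Proof of Corollary 2

Put $\theta=\Omega^{1/2}\beta/\sqrt n$, $\theta^0=\Omega^{1/2}\beta_0/\sqrt n$ and $\gamma=\Omega^{1/2}\gamma_0/\sqrt n$. Then
$$y=x^\top\theta^0+h(x^\top\gamma)\varepsilon .$$
Convergence in $W_2$ gives $\|\gamma\|^2\to\mathbb E\Gamma^2$ and $\max_j|\gamma_j|\to0$. By Lindeberg's theorem, $x^\top\gamma\to\Gamma$ in law.

*Condition (N).* The noise $h(x^\top\gamma)\varepsilon$ is tight. Conditioning on $x$ shows that, for all $\theta$ and $s$,
$$\mathbb P(|y-x^\top\theta-s|\le\eta)\le\mathbb P\big(h(x^\top\gamma)\le\sqrt\eta\big)+\sup_{s'}\mathbb P\big(|\varepsilon-s'|\le\sqrt\eta\big).$$
So no atom of a limit law is heavier than the heaviest atom of $\varepsilon$. This proves (N).

The same argument applies to the fixed one-dimensional pair $(\Gamma/\|\Gamma\|_{L^2},\,h(\Gamma)\varepsilon)$. For that pair, (2) is (3) with $\alpha=\tau/\sqrt\delta$. Section 4 therefore shows that (3) has a unique solution.

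*An approximate solution.* Take $\mu=\theta^0+\nu_*\gamma$, $\alpha=\tau_*/\sqrt\delta$ and $b=b_*$. The last two equations of (2) hold up to $o(1)$ by weak convergence, using $\mathbb E\psi_b'(S)=-\mathbb E[Z\psi_b(S)]/\alpha$.

For the first equation, write $\mathbb E[x\psi_b(S)]=\mathbb E[x\,m(x^\top\gamma)]$, where
$$m(z)=\mathbb E\psi_b(h(z)\varepsilon-\nu_*z-\alpha Z).$$
The function $m$ is bounded and continuous almost everywhere, and $\mathbb E[\Gamma m(\Gamma)]=0$. So it suffices to show that, for every bounded and almost everywhere continuous $m$,
$$\big\|\mathbb E[x\,m(x^\top\gamma)]-\gamma\,\mathbb E[\Gamma m(\Gamma)]/\mathbb E\Gamma^2\big\|\to0. \tag{22}$$
If $m\in C_c^\infty$, independence and uniform integrability give, uniformly in $j$,
$$\mathbb E[x_jm(x^\top\gamma)]=\gamma_j\,\mathbb E\Big[x_j^2\int_0^1m'(x^\top\gamma-u\gamma_jx_j)\,du\Big]=\gamma_j\big(\mathbb Em'(\Gamma)+o(1)\big).$$
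This is (22), by Gaussian integration by parts. The general case follows by approximating $m$ in $L^2$ of the law of $\Gamma$ and using (4).

Theorem 1(b) now gives the coupling.

*Empirical laws.* Let $\varphi_n(\theta)$ be the $W_2$ distance in the corollary, viewed as a function of the estimate $\theta$. It is $\sqrt{n/p}$-Lipschitz. By the law of large numbers, $\varphi_n(\mu+\alpha\xi)\to0$ in probability. The coupling then gives $\varphi_n(\hat\theta)\to0$ in probability.

*Almost sure convergence.* Translate so that $\theta^0=0$, and apply Section 5 with $A_n=\{\varphi_n\le\eta\}$. Let $\mathcal G_n$ be the set of samples that satisfy (21) and whose design has operator norm at most $2C\sqrt n$. Its probability tends to one.

Fix $\zeta>0$. By McDiarmid's inequality for the Hamming distance to $\mathcal G_n$, the sample differs from some element of $\mathcal G_n$ in at most $\zeta n$ observations, except with exponentially small probability. By the Borel–Cantelli lemma this holds almost surely for all large $n$.

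Eventually both designs have operator norm at most $2C\sqrt n$. By Cauchy–Schwarz, the two functions $\mathcal L_n$ then differ on $B_R$ by at most $4CLR\sqrt\zeta$. For small $\zeta$, it follows that almost surely (21) holds for all large $n$, with $\kappa/2$ in place of $\kappa$.

Every minimizer then satisfies $\varphi_n(\hat\theta)\le(1+\sqrt{n/p})\,\eta$. Letting $\eta\to0$ along a sequence finishes the proof. ∎
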